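\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\baselineskip=17pt

\title{Counting arcs in $\mathbb F_q^2$ by their secants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arcs, secants, finite planes}

\begin{abstract}
Bhowmick and Roche-Newton used hypergraph containers to show that $\F_q^2$ has at most $2^{q+q^{4/5+o(1)}}$ arcs, that is, subsets meeting every line in at most two points. We give a short elementary proof of the stronger bound
\[
2^{q+10q^{3/4}\log_2 q},
\]
valid for every prime power $q$, which needs neither containers nor supersaturation. It shows that an arc is determined by $O(q^{3/4})$ of its points together with the set of its secants through one of them. A separate short argument treats arcs of a fixed size.
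\end{abstract}

\maketitle

\section{Introduction}

The study of large point sets without collinear triples goes back to Dudeney's no-three-in-line puzzle \cite{HD} for the square grid. A well-known construction for that problem, due to Erd\H{o}s (see \cite{Roth}), comes from a parabola over a finite field. This note concerns the number of such sets in a finite plane.

Let $q$ be a prime power. A set $A\subset\F_q^2$ is an \emph{arc} if every line contains at most two of its points. Write $\cA(q)$ for the family of arcs and $\cA(q,k)$ for the family of arcs with $k$ points. The subsets of the parabola $y=x^2$ show that
\begin{equation}\label{lower}
|\cA(q)|\geq 2^q \qquad\text{and}\qquad |\cA(q,k)|\geq\binom qk .
\end{equation}
The main theorem of Bhowmick and Roche-Newton \cite[Theorem 1.1]{BRN} says that the first bound is nearly sharp: if $\delta>0$ and $q$ is large enough in terms of $\delta$, then
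\begin{equation}\label{BRNbound}
|\cA(q)|\leq 2^{q+2q^{4/5+\delta}}.
\end{equation}
Our purpose is to give a simple proof of the following statement, which implies \eqref{BRNbound}.

\begin{Theorem}\label{thm:main1}
For every prime power $q$,
\[
|\cA(q)|\leq 2^{q+10q^{3/4}\log_2 q}.
\]
\end{Theorem}

Arcs of a fixed size were counted by Roche-Newton and Warren \cite{RNW}. The bound $|\cA(q,k)|\leq\binom{(1+o(1))q}{k}$ was proved in \cite{BRN} for $k\geq q^{2/3+\delta}$. Following work of Chen, Liu, Nie and Zeng \cite{CLNZ}, Nenadov \cite{N} extended it to all $k$ growing faster than $q^{1/2}(\log q)^{3/2}$. As a supplement, we prove a sharper form of this.

\begin{Theorem}\label{thm:main2}
There is an absolute constant $C$ such that, for every prime power $q$ and every $1\leq k\leq q$,
\[
|\cA(q,k)|\leq 2^{Cq^{1/2}(\log q)^{3/2}}\binom qk .
\]
In particular, $|\cA(q,k)|\leq\binom{(1+o(1))q}{k}$ whenever $q^{1/2}(\log q)^{3/2}=o(k)$.
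\end{Theorem}

The earlier upper bounds for large arcs combine a supersaturation estimate for collinear triples with a container theorem. The papers \cite{RNW,BRN,CLNZ} iterate the hypergraph container theorem of \cite{BMS,ST}; see \cite{MV} for related counts in other geometries. The simplest earlier argument that we know of is Nenadov's \cite{N}. He fixes a small subset of the arc, forms the graph of pairs collinear with a point of that subset, and deduces from supersaturation that this graph is locally dense. He then applies the graph container lemma of \cite{KLRS}, which rests on the algorithm of Kleitman and Winston \cite{KW}. With its parameters optimised, his argument also gives \eqref{BRNbound}, with $2/3$ in place of $4/5$. So what is new in Theorem \ref{thm:main1} is the proof rather than the exponent.

Like Nenadov, we begin by fixing a small part of the arc. From there we use no supersaturation and no container algorithm, and instead write down an injection. It is based on two observations.
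\begin{itemize}
\item Each of the $q+1$ lines through a point $v$ of an arc contains either one further point of the arc or none. This is the classical argument bounding the size of an arc \cite{Bose}. Recording which case occurs on each line takes $q+1$ bits, and this is the main term in Theorem \ref{thm:main1}.
\item It remains to locate the further point on each occupied line. If the arc is revealed in order, then the points already seen usually leave just one possible position. The reason is that a false position can cause trouble only once, and for only one choice of $v$ among the first few points. Some choice of $v$ therefore has very few ambiguities, and we list the points where they occur.
\end{itemize}

The proof of Theorem \ref{thm:main1} consists of Lemma \ref{lem:cover}, Lemma \ref{lem:rec} and the count in Section \ref{sec:all}. Theorem \ref{thm:main2} is proved independently in Section \ref{sec:fixed}, by streamlining Nenadov's argument. Neither proof relies on a result from the papers cited.

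\section{Secants and uncovered points}

We write $xy$ for the line through two distinct points $x$ and $y$. A \emph{secant} of an arc $A$ is a line containing two points of $A$, so $A$ has exactly $\binom{|A|}{2}$ secants. For $v\in A$, let $\cL(A,v)$ be the set of secants of $A$ through $v$. Then
\begin{equation}\label{size}
|\cL(A,v)|=|A|-1 .
\end{equation}

We need one standard second moment estimate. Bounds of this type go back at least to Haemers; see \cite{DSV}.

\begin{Lemma}\label{lem:cover}
Given $m\geq 1$ distinct lines in $\F_q^2$, at most $q^3/m$ points lie on none of them.
\end{Lemma}

\begin{proof}
Let $X$ be the number of these lines through a uniformly random point. The point lies on a given line with probability $1/q$, and on two given lines with probability at most $1/q^2$. Hence $\mathbb E X=m/q$ and $\operatorname{Var}X\leq m/q$. Chebyshev's inequality gives $\mathbb P[X=0]\leq q/m$.
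\end{proof}

\section{A reconstruction lemma for arcs}

\begin{Lemma}\label{lem:rec}
Every non-empty arc $A\subset\F_q^2$ has a subset $T$ with $|T|\leq 4q^{3/4}$ and a point $v\in T$ such that $A$ is the only arc $B$ satisfying
\begin{equation}\label{data}
T\subset B\qquad\text{and}\qquad \cL(B,v)=\cL(A,v).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{size}, any such $B$ has the same size as $A$, so it is enough to ensure that $A\subset B$. Put $s=\lceil 2q^{3/4}\rceil\leq 3q^{3/4}$. If $|A|\leq s$, take $T=A$ and any $v\in A$. Otherwise, list the points of $A$ in any order as $x_1,\dots,x_k$, and write $A_j=\{x_1,\dots,x_j\}$.

Call a pair $(i,j)$ with $i\leq s<j$ \emph{ambiguous} if the line $x_ix_j$ contains a point $y\notin A$ which lies on no secant of $A_{j-1}$. Such a point $y$ determines the pair. Indeed, $j$ is the least index for which $y$ lies on a secant of $A_j$, and then $x_i$ is the only point of $A\setminus\{x_j\}$ on the line $yx_j$. Also, $y$ lies on none of the $\binom s2\geq s^2/4$ secants of $A_s$. By Lemma \ref{lem:cover}, there are at most $4q^3/s^2$ ambiguous pairs, and so some $i\leq s$ occurs in at most $4q^3/s^3\leq q^{3/4}$ of them. Fix this $i$ and set
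\[
v=x_i,\qquad T=A_s\cup\{x_j:(i,j)\text{ is ambiguous}\}.
\]
Then $|T|\leq s+q^{3/4}\leq 4q^{3/4}$.

Suppose that an arc $B$ satisfies \eqref{data} but does not contain $A$. Let $j$ be the least index with $x_j\notin B$, and note that $j>s$. The line $vx_j$ is a secant of $B$, so it contains a point $y\in B\setminus\{v\}$. Since $y$ is neither $v$ nor $x_j$, we have $y\notin A$. Since $A_{j-1}\cup\{y\}$ is contained in the arc $B$, the point $y$ lies on no secant of $A_{j-1}$. Thus $(i,j)$ is ambiguous, and so $x_j\in T\subset B$, a contradiction.
\end{proof}

\section{Counting arcs}

\subsection{All arcs}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Lemma \ref{lem:rec}, a non-empty arc $A$ is determined by $v$, $T$ and $\cL(A,v)$. We can record $v$ and $T$ as a list of $\lfloor 4q^{3/4}\rfloor$ points starting with $v$, with repetitions allowed. There are at most $q^{8q^{3/4}}$ such lists. The set $\cL(A,v)$ is a subset of the $q+1$ lines through $v$. Including the empty arc, we obtain
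\[
|\cA(q)|\leq 1+q^{8q^{3/4}}\cdot 2^{q+1}\leq 2^{q+10q^{3/4}\log_2q}. \qedhere
\]
\end{proof}

\subsection{Arcs of a fixed size}\label{sec:fixed}

By \eqref{size}, the same injection gives
\[
|\cA(q,k)|\leq q^{8q^{3/4}}\binom{q+1}{k-1},
\]
which is close to \eqref{lower} when $k$ is much larger than $q^{3/4}\log q$. To reach smaller $k$ we return to the Kleitman--Winston algorithm \cite{KW}, run on the graph used in \cite{N}. The count of collinear pairs below is essentially that of \cite{BRN}. Our changes are to let the graph grow with every point selected, and to track the excess of the number of candidate points over $q+1$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Given an arc $A$, start with $S=\emptyset$ and $P=\F_q^2$. For $x\in P$, let $N(x)$ be the set of points of $P\setminus\{x\}$ lying on a line $vx$ with $v\in S$. As long as the excess $E=|P|-(q+1)$ is positive, repeat the following step.
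\begin{quote}
Choose $x\in P$ maximising $|N(x)|$, breaking ties by a fixed order on $\F_q^2$. If $x\notin A$, delete $x$ from $P$. If $x\in A$, delete $x$ and $N(x)$ from $P$, and add $x$ to $S$.
\end{quote}
At all times $S\subset A\subset S\cup P$, and $P$ is disjoint from $S$ and from every secant of $S$. A chosen point belongs to $A$ exactly when it belongs to the final set $S$. Hence the final $S$ determines the whole run, and in particular the final $P$.

For each $v\in S$, the $q+1$ lines through $v$ partition $P$. By the Cauchy--Schwarz inequality, at least $|P|^2/(q+1)-|P|=|P|E/(q+1)$ ordered pairs of distinct points of $P$ are collinear with $v$. No pair arises from two different points $v$, because $P$ avoids the secants of $S$. The chosen point therefore satisfies
\[
|N(x)|\geq \frac{|S|\,E}{q+1}.
\]
So a step which raises $|S|$ from $j$ to $j+1$ replaces $E$ by at most $Ee^{-j/(q+1)}$, and all other steps decrease $E$. If $|S|$ reaches $r=\lceil 2\sqrt{(q+1)\ln q}\,\rceil+1$, then
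\[
E<q^2\exp\left(-\frac{r(r-1)}{2(q+1)}\right)\leq 1,
\]
and the process stops. Thus it always ends with $|S|\leq r$ and $|P|\leq q+1$.

Now count the choices for $S$ and for $A\setminus S\subset P$. Since $\binom{q+1}{i-1}\leq q\binom{q+1}{i}$ for $1\leq i\leq q$,
\[
|\cA(q,k)|\leq\sum_{j=0}^{\min\{r,k\}}q^{2j}\binom{q+1}{k-j}
\leq (r+1)q^{3r}\binom{q+1}{k}
\leq (r+1)(q+1)q^{3r}\binom qk .
\]
This proves the first assertion. The second follows from the inequality $\lambda^k\binom qk\leq\binom{\lambda q}{k}$, valid for $\lambda\geq1$, on taking $\lambda=2^{Cq^{1/2}(\log q)^{3/2}/k}$.
\end{proof}

Counting all subsets of $P$ in the last step gives $|\cA(q)|\leq (r+1)q^{2r}2^{q+1}$. So if one is willing to use the algorithm, the error term in the exponent of Theorem \ref{thm:main1} drops to $O(q^{1/2}(\log q)^{3/2})$.

\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

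\bibitem{BRN} K. Bhowmick and O. Roche-Newton, \emph{Counting arcs in $\F_q^2$}, arXiv:2209.03064.

\bibitem{Bose} R. C. Bose, \emph{Mathematical theory of the symmetrical factorial design}, Sankhy\=a 8 (1947), 107--166.

\bibitem{CLNZ} Y. Chen, X. Liu, J. Nie and J. Zeng, \emph{Random Tur\'an and counting results for general position sets over finite fields}, arXiv:2309.07744.

\bibitem{DSV} S. De Winter, J. Schillewaert and J. Verstra\"ete, \emph{Large incidence-free sets in geometries}, Electron. J. Combin. 19(4) (2012), P24.

\bibitem{HD} H. E. Dudeney, \emph{Amusements in Mathematics}, Nelson, 1917.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{KLRS} Y. Kohayakawa, S. J. Lee, V. R\"odl and W. Samotij, \emph{The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers}, Random Structures Algorithms 46 (2015), 1--25.

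\bibitem{MV} S. Mattheus and G. Van de Voorde, \emph{Upper bounds for the number of substructures in finite geometries from the container method}, arXiv:2404.05305.

\bibitem{N} R. Nenadov, \emph{The number of arcs in $\F_q^2$ of a given cardinality}, arXiv:2410.21818.

\bibitem{RNW} O. Roche-Newton and A. Warren, \emph{Arcs in $\F_q^2$}, European J. Combin. 103 (2022), 103512.

\bibitem{Roth} K. F. Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc. 26 (1951), 198--204.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\end{thebibliography}

\end{document}
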